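# A short proof of the classification of C\*-algebras of right-angled Artin monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers, Li and Ruiz classified the C\*-algebras of right-angled Artin monoids, up to isomorphism and stable isomorphism, using the classification theory of non-simple C\*-algebras. We prove their theorem for all countable graphs without that theory. The main observation is that changing the sign of an Euler characteristic amounts to passing to a corner whose unit has class $-[1]$. Two sign changes in a tensor product therefore cancel, by an equivalence of projections.

## 1. Introduction

Let $\Gamma$ be a countable simple graph with vertex set $V$. Its right-angled Artin monoid $M$ is generated by $V$, with $vw=wv$ whenever $v$ and $w$ are adjacent. Let $C_\Gamma\subset B(\ell^2M)$ be the C\*-algebra generated by the isometries $s_x\delta_y=\delta_{xy}$. By Crisp and Laca [CL1, Theorem 24], it is also the universal unital C\*-algebra generated by isometries $s_v$, $v\in V$, with

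$$
\begin{aligned}
s_vs_w=s_ws_v,\quad s_v^*s_w&=s_ws_v^* &&\text{if } v,w \text{ are adjacent},\\
s_v^*s_w&=0 &&\text{if } v\ne w \text{ are not adjacent}.
\end{aligned}\tag{1}
$$

A graph is *co-irreducible* if its complement is connected. By the *components* $\Gamma_i$ of $\Gamma$ we mean the subgraphs induced on the connected components of the complement. The monoid $M$ is the direct sum of their monoids, so

$$C_\Gamma\cong\bigotimes_i C_{\Gamma_i}.$$

Empty tensor products are $\mathbb C$. A one-vertex component contributes the Toeplitz algebra $\mathcal T$.

The Euler characteristic of a finite graph is $\chi=\sum_C(-1)^{|C|}$, summed over all cliques $C$, including the empty one. Define the following elements of $\{0,1,\dots,\infty\}$:

- $t(\Gamma)$ is the number of one-vertex components;
- $o(\Gamma)$ is the number of infinite components;
- $N_k(\Gamma)$ is the number of remaining components with $\chi=k$;
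- $N(\Gamma)=\sum_kN_k(\Gamma)$ and $\nu(\Gamma)=\sum_{k<0}N_k(\Gamma)$.

For two graphs $\Gamma,\Lambda$, consider these conditions.

**(i)** $t(\Gamma)=t(\Lambda)$.

**(ii)** $N_k(\Gamma)+N_{-k}(\Gamma)=N_k(\Lambda)+N_{-k}(\Lambda)$ for all $k\in\mathbb Z$.

**(iii)** $N(\Gamma)=\infty$, or $\min(o(\Gamma),1)=\min(o(\Lambda),1)$.

**(iv)** If $N(\Gamma)<\infty$ and $o(\Gamma)=N_0(\Gamma)=0$, then $\nu(\Gamma)\equiv\nu(\Lambda)\pmod 2$.

The ordered filtered K-theory $\mathfrak F(A)$ consists of $\operatorname{Prim}A$ and the six-term sequences of $J/I\lhd A/I$ for all ideals $I\subset J$, with their $K_0$-groups ordered. An isomorphism of these invariants is a homeomorphism of primitive ideal spaces, together with isomorphisms between the K-groups of corresponding subquotients that respect the orders and the sequences.

**Theorem** (Eilers–Li–Ruiz [ELR, Theorems 4.2 and 5.2]). *Let $\Gamma$ and $\Lambda$ be countable graphs.*

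**(a)** *$C_\Gamma\otimes\mathcal K\cong C_\Lambda\otimes\mathcal K$ $\iff$ $\mathfrak F(C_\Gamma)\cong\mathfrak F(C_\Lambda)$ $\iff$ (i)–(iii) hold.*

**(b)** *$C_\Gamma\cong C_\Lambda$ $\iff$ $(\mathfrak F(C_\Gamma),[1])\cong(\mathfrak F(C_\Lambda),[1])$ $\iff$ (i)–(iv) hold.*

Theorem 1.1 of [ELR] is part (b) for finite graphs.

### Earlier work

Crisp and Laca [CL2] studied the ideals of $C_\Gamma$, proved pure infiniteness of the boundary quotient when $t(\Gamma)=0$, and posed the isomorphism problem. Ivanov [Iv] computed the K-theory and identified these quotients. The K-theory also follows from [CEL].

The only proof of the Theorem that I know is the one in [ELR], to which the survey [Li] refers. Gabe and Ruiz [GR, Theorem A] later classified unital extensions of UCT Kirchberg algebras by stable AF algebras. That result covers Lemma 2 below, but not the tensor products. We do not use it.

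### What is new

The contribution is the proof. The main difficulty in [ELR] is to show that signs of Euler characteristics can be changed inside a tensor product. For two finite components, they classify the quotient of the tensor product by $\mathcal K$, which has three primitive ideals, and then compare strong extension classes. We replace this by one elementary identity, Lemma 4(a), which holds for all properly infinite unital C\*-algebras.

| Step | In [ELR] | Here |
|---|---|---|
| Sign changes | Theorem 3.5 and Lemmas 3.6–3.11, using Kirchberg's ideal-related classification [Ki], a UCT over finite spaces [BK], and [RR], [BD] | One equivalence of projections |
| One finite component | Classification theorems for extensions [ERR1], [ERR2] | Kirchberg–Phillips for the simple quotient, classical Ext theory, and an index count |
| Infinitely many components | Non-simple pure infiniteness and the ideal property [KR], [PR] | A central sequence of copies of $\mathcal O_\infty$ |
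| Necessity | Continuous surjections onto $\operatorname{Prim}\mathcal T$, then K-theory | Inclusion of primitive ideals, then the same K-theory |
| Structure of the factors | Quoted, using boundary actions and Baum–Connes with coefficients | Proved directly in Section 7 |

Sections 3–6 prove the Theorem from the structural facts that [ELR] takes from earlier papers. Section 7 gives short proofs of those facts too. No result of [ELR] is used. We do not treat its separate results on graph algebras and semiprojectivity.

## 2. Standard tools

A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite C\*-algebra. We use basic K-theory and the usual permanence properties of nuclearity and the UCT. We also use that a full corner of a separable algebra is stably isomorphic to it [Br], and that its inclusion is an isomorphism on K-theory. The other tools are the following.

**(KP)** (Kirchberg–Phillips [Ph], [Rø, Theorem 8.4.1].) If $Q,Q'$ are unital UCT Kirchberg algebras, every graded isomorphism $K_*(Q)\to K_*(Q')$ preserving $[1]$ is induced by an isomorphism $Q\to Q'$.

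**(Ext)** (Voiculescu's theorem and the UCT [Vo], [RS]; see [Bl2, §§15, 23].) Let $Q$ be unital, separable and nuclear, and satisfy the UCT. Two unital embeddings of $Q$ in the Calkin algebra with the same class in $\operatorname{Ext}(Q)$ are conjugate by a unitary of the Calkin algebra. If $K_0(Q)$ is free, the class of an extension $0\to\mathcal K\to E\to Q\to0$ is determined by its index map. If $K_1(Q)=0$, it is determined by the group extension $0\to K_0(\mathcal K)\to K_0(E)\to K_0(Q)\to0$.

**(Abs)** ([Rø, §7.2], [TW, 1.11, 1.14, 2.2].) We have $\mathcal O_\infty^{\otimes n}\cong\mathcal O_\infty$ for $1\le n\le\infty$. If a separable unital algebra $A$ has an asymptotically central sequence of unital embeddings of $\mathcal O_\infty$, then $A\cong A\otimes\mathcal O_\infty$.

**(Prim)** ([Bl1, Theorem 4.9].) For countably many separable unital nuclear algebras $A_i$, the primitive ideals of $\bigotimes A_i$ are the kernels of the maps onto $\bigotimes A_i/P_i$, where $P_i\in\operatorname{Prim}A_i$. Inclusion of these ideals is coordinatewise.

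Section 7 also uses Pimsner's theorem on Toeplitz algebras, which is stated there.

We apply (KP) only to simple algebras coming from a single component. Some input of this kind is to be expected, since $\mathcal O_\infty\otimes\mathcal O_\infty\cong\mathcal O_\infty$ is a special case of the Theorem.

## 3. One component

The following facts are known from [CL2], [Iv] and [CEL]. They are proved in Section 7.

**Proposition 1.** *Let $\Gamma$ be a nonempty countable graph.*

**(a)** *$C_\Gamma$ is nuclear, and the unital map $\mathbb C\to C_\Gamma$ is a KK-equivalence.*

**(b)** *If $\Gamma$ is finite, then $C_\Gamma$ contains $\mathcal K=\mathcal K(\ell^2M)$, and a rank-one projection has class $\chi(\Gamma)[1]$ in $K_0(C_\Gamma)$.*

**(c)** *Suppose $\Gamma$ is co-irreducible with at least two vertices. If $\Gamma$ is finite, then $C_\Gamma/\mathcal K$ is simple and purely infinite. If $\Gamma$ is infinite, then $C_\Gamma$ is simple and purely infinite.*

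By (KP), an infinite component contributes $\mathcal O_\infty$.

For $k\in\mathbb Z$, a *$k$-block* is a unital C\*-algebra $E$ with $\mathcal K\subset E\subset B(H)$, where $H$ is separable and infinite-dimensional, such that:

- $E/\mathcal K$ is a UCT Kirchberg algebra;
- $K_0(E)\cong\mathbb Z$ is generated by $[1]$, and $K_1(E)=0$;
- $[e]=k[1]$ for a rank-one projection $e$.

A finite component $\Gamma_i$ with at least two vertices contributes a $\chi(\Gamma_i)$-block.

**Lemma 2.** *Any two $k$-blocks are isomorphic.*

*Proof.* Let $E,E'\subset B(H)$ be $k$-blocks, with images $Q,Q'$ in the Calkin algebra. The six-term sequence of $E$ is

$$0\to K_1(Q)\xrightarrow{\ \partial\ }\mathbb Z[e]\xrightarrow{\ k\ }\mathbb Z[1]\to K_0(Q)\to0,$$

and likewise for $E'$. By (KP) there is an isomorphism $\theta\colon Q\to Q'$ with $\partial'\theta_*=\partial$.

Regard $\theta$ and the inclusion of $Q$ as two embeddings in the Calkin algebra. If $k=0$, then $K_0(Q)$ is free and their index maps agree. If $k\ne0$, then $K_1(Q)=0$ and both give the group extension $\mathbb Z\xrightarrow{k}\mathbb Z\to K_0(Q)$ with $1\mapsto[1]$. By (Ext), some Calkin unitary $u$ satisfies $uQu^*=Q'$.

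It suffices to find such a $u$ of index zero, since a unitary lift then conjugates $E$ onto $E'$.

Suppose $k=0$. Then $\partial$ is onto. Every class in $K_1(Q)$ is represented by a unitary of $Q$, because $Q$ is simple and purely infinite [Cu2]. Multiply $u$ on the right by a unitary of $Q$ of the opposite index.

Suppose $k\neq0$. After exchanging $E$ and $E'$ if necessary, $u$ lifts to an isometry $W$ whose cokernel has finite dimension $d$. The homomorphism $E\to E'$, $x\mapsto WxW^*$, sends $[e]$ to $[e]=k[1]$ and $[1]$ to $[1]-d[e]=(1-dk)[1]$. Applying it to $[e]=k[1]$ gives $k=k(1-dk)$. Hence $d=0$. ∎

## 4. The sign rule

Let $A$ be unital and *properly infinite*, meaning that it contains two isometries with orthogonal ranges. It then contains a sequence $t_1,t_2,\dots$ of isometries with orthogonal ranges, and hence a unital copy of $\mathcal O_\infty$. By (1), $C_\Gamma$ is properly infinite whenever $\Gamma$ has two non-adjacent vertices.

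Call a projection $p\in A$ *large* if $1\precsim p$. A large projection is full. Its corner is properly infinite, since $p\oplus p\le1\oplus1\precsim1\precsim p$.

**Lemma 3** (Cuntz [Cu2]). *Large projections with the same $K_0$-class are Murray–von Neumann equivalent. There is a large projection of class $-[1]$.*

*Proof.* Let $p\sim p_0\oplus1$ and $q\sim q_0\oplus1$ have the same class. Then $p_0\oplus1_n\sim q_0\oplus1_n$ for some $n$. By proper infiniteness, $1\sim1_n\oplus r$ for some projection $r$. Thus

$$p\sim p_0\oplus1_n\oplus r\sim q_0\oplus1_n\oplus r\sim q.$$

The projection $1-t_1t_1^*-t_2t_2^*$ has class $-[1]$ and dominates $t_3t_3^*$. ∎

Define $A^-=pAp$, where $p$ is large and $[p]=-[1]$. By Lemma 3, this is well defined up to isomorphism.

**Lemma 4.** *Let $A$ and $B$ be unital and properly infinite.*

**(a)** *$A^-\otimes B^-\cong A\otimes B$.*

**(b)** *If $A$ is a $k$-block, then $A^-$ is a $(-k)$-block.*

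**(c)** *$\mathcal O_\infty^-\cong\mathcal O_\infty$.*

*Proof.* Write $A^-=pAp$ and $B^-=qBq$.

(a) The projection $p\otimes q$ is large, and its class is $(-[1])\times(-[1])=[1]$. By Lemma 3 it is equivalent to $1$. So its corner $A^-\otimes B^-$ is isomorphic to $A\otimes B$.

(b) We have $\mathcal K(pH)\subset pAp\subset B(pH)$. The quotient is a nonzero corner of $A/\mathcal K$, hence a UCT Kirchberg algebra. The inclusion $pAp\subset A$ is an isomorphism on K-theory. The class $[p]=-[1]$ of the new unit is a generator, and $[e]=-k[p]$.

(c) The corner is a UCT Kirchberg algebra with $K_0=\mathbb Z[p]\cong\mathbb Z$ and $K_1=0$. Apply (KP). ∎

Properly infinite $k$-blocks exist for every $k$. For $k<0$, use the edgeless graph on $1-k$ vertices. For $k=0$, use the path on four vertices. For $k>0$, apply Lemma 4(b).

Write $E_k$ for the $k$-block, which is unique by Lemma 2. Put $E_\infty=\mathcal O_\infty$, with the convention $-\infty=\infty$. Then $E_k^-\cong E_{-k}$, and we obtain the **sign rule**:

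$$
E_k\otimes E_l\cong E_{-k}\otimes E_{-l},\qquad
E_k\otimes\mathcal K\cong E_{-k}\otimes\mathcal K
\qquad(k,l\in\mathbb Z\cup\{\infty\}).\tag{2}
$$

In particular, a single sign can be changed in the presence of a factor $E_0$ or $\mathcal O_\infty$.

## 5. The conditions are sufficient

Let $(k_i)$ list the Euler characteristics of the finite components of $\Gamma$ with at least two vertices. By Section 3,

$$
C_\Gamma\cong\mathcal T^{\otimes t(\Gamma)}\otimes B_\Gamma,
\qquad
B_\Gamma=\mathcal O_\infty^{\otimes o(\Gamma)}\otimes\bigotimes_iE_{k_i}.\tag{3}
$$

Assume (i)–(iii). By (i), it suffices to compare $B_\Gamma$ and $B_\Lambda$. By (ii), the corresponding list $(l_i)$ for $\Lambda$ can be indexed so that $l_i=\pm k_i$.

**Case 1: $o(\Gamma)>0$ or $N(\Gamma)=\infty$.** By (ii) and (iii), $\Lambda$ is also in this case. We have

$$B_\Gamma\cong\mathcal O_\infty\otimes\bigotimes_iE_{k_i}
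\cong\mathcal O_\infty\otimes\bigotimes_i(\mathcal O_\infty\otimes E_{k_i}).$$

Both isomorphisms follow from (Abs). For the first, when $o(\Gamma)=0$, note that unital copies of $\mathcal O_\infty$ in the infinitely many factors $E_{k_i}$ form an asymptotically central sequence. By (2), the right-hand side does not depend on the signs of the $k_i$. Hence $B_\Gamma\cong B_\Lambda$.

**Case 2: $o(\Gamma)=0$ and $N(\Gamma)<\infty$.** Again the same holds for $\Lambda$, so we compare the finite products $\bigotimes E_{k_i}$ and $\bigotimes E_{l_i}$. They are stably isomorphic by (2).

If some $k_i=0$, then (2) changes the other signs one at a time, so the products are isomorphic. If no $k_i$ is zero, the number of indices with $k_i\ne l_i$ is congruent to $\nu(\Gamma)+\nu(\Lambda)$ modulo $2$. Under (iv) this number is even, and (2) changes these signs in pairs.

Thus (i)–(iii) imply stable isomorphism, and (i)–(iv) imply isomorphism.

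## 6. The conditions are necessary

A stable isomorphism induces an isomorphism of $\mathfrak F$, and an isomorphism also preserves $[1]$. It remains to recover the data in (i)–(iii) from $\mathfrak F(C_\Gamma)$, and the parity in (iv) from $(\mathfrak F(C_\Gamma),[1])$. The K-groups we examine are the same as in [ELR].

By Proposition 1(a) and continuity, tensoring with any collection of the factors in (3) changes neither the K-groups nor the class of the unit.

In each factor, $0$ is primitive and every nonzero primitive ideal is maximal. For $\mathcal T$, the nonzero primitive ideals are the kernels of its infinitely many characters. For $E_k$, the only one is $\mathcal K$. For $\mathcal O_\infty$, there are none.

Call a minimal nonzero primitive ideal of $C_\Gamma$ an *atom*. By (Prim), the atoms are the tuples $(P_i)$ with exactly one nonzero coordinate. Group the atoms into classes according to the position of that coordinate. Two distinct atoms lie in the same class exactly when no primitive ideal contains both. So the classes are determined by inclusion of primitive ideals, and hence by the topology of $\operatorname{Prim}C_\Gamma$.

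**Condition (i).** The number of infinite classes is $t(\Gamma)$.

**Condition (ii).** The remaining classes are singletons $\{P\}$, one for each factor $E_{k_i}$. For such an atom,

$$K_0(C_\Gamma/P)\cong K_0(E_{k_i}/\mathcal K)\cong\mathbb Z/k_i\mathbb Z.$$

This group determines $|k_i|$.

**Condition (iii).** Assume $N=N(\Gamma)<\infty$. Choose a primitive ideal $P$ that contains an atom from every infinite class and no atom from a singleton class. An isomorphism of $\mathfrak F$ preserves this property. For every such choice, $C_\Gamma/P\cong B_\Gamma$.

The algebra $B_\Gamma$ is primitive, so its simple ideal

$$J=\mathcal O_\infty^{\otimes o(\Gamma)}\otimes\mathcal K^{\otimes N}$$

is its smallest nonzero ideal. Hence $\mathfrak F$ determines the ordered group $K_0(J)\cong\mathbb Z$ and its map to $K_0(B_\Gamma)$. The positive cone of $K_0(J)$ is $\mathbb Z$ if $o(\Gamma)>0$, and $\mathbb Z_{\ge0}$ if $o(\Gamma)=0$.

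**Condition (iv).** Assume also that $o(\Gamma)=0$. The positive generator $[e\otimes\dots\otimes e]$ of $K_0(J)$ maps to

$$\Big(\prod_i k_i\Big)[1]\in K_0(B_\Gamma)=\mathbb Z[1].$$

The unit class of $B_\Gamma$ is the image of that of $C_\Gamma$. So $(\mathfrak F(C_\Gamma),[1])$ determines $\prod k_i$. When $N_0(\Gamma)=0$, this product is nonzero with sign $(-1)^{\nu(\Gamma)}$.

This proves the Theorem. ∎

## 7. Proof of Proposition 1

By (1), the elements $s_xs_y^*$, for $x,y\in M$, span a dense \*-subalgebra of $C_\Gamma$. Write $\varnothing$ for the empty word. From (1) and $s_w^*\delta_\varnothing=0$ we get the following rule. If $w$ occurs in $x$ and all letters before its first occurrence are adjacent to $w$, then $s_w^*$ acts on $\delta_x$ by deleting that occurrence. Otherwise $s_w^*\delta_x=0$.

Let $R_v$ be the isometry $\delta_x\mapsto\delta_{xv}$. It commutes with every $s_w$, and the rule gives

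$$s_w^*R_v\delta_x=R_vs_w^*\delta_x\qquad\text{if $w\neq v$ or if $v$ occurs in $x$.}\tag{4}$$

### Part (a)

We add one vertex at a time, as Ivanov does, but use Pimsner's Toeplitz algebra in place of crossed products.

Let $X$ be a separable full C\*-correspondence, with faithful left action, over a separable algebra $B$. Its Toeplitz algebra $\mathcal T_X$ is universal for a representation of $B$ and a linear $B$-bimodule map $\xi\mapsto L_\xi$ with $L_\xi^*L_\eta=\langle\xi,\eta\rangle$. The inclusion $B\to\mathcal T_X$ is a KK-equivalence [Pi, Theorems 3.4 and 4.4]. If $B$ is nuclear, so is $\mathcal T_X$ [Ka, Theorem 7.2].

For an induced subgraph $F$, the unital subalgebra generated by the $s_w$ with $w\in F$ is a copy of $C_F$. Indeed, it is a quotient of $C_F$ by universality, and on the words in $F$ it restricts to the regular representation.

Let $\Gamma$ be finite, fix a vertex $v$, and put $B=C_{\Gamma\setminus v}\subset C_\Gamma$. For words $x,y$ without $v$, the element $s_v^*s_xs_y^*s_v$ is either $s_xs_y^*$ or $0$. Hence $s_v^*Bs_v\subset B$, and

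$$X=\overline{\operatorname{span}}\,Bs_vB,\qquad\langle\xi,\eta\rangle=\xi^*\eta,$$

is a correspondence over $B$. It is full because $s_v^*s_v=1$. If $bX=0$, then (4) gives $R_vb\delta_x=bs_xs_v\delta_\varnothing=0$ for all words $x$ without $v$, so $b=0$. Thus the left action is faithful.

The inclusions of $B$ and $X$ define a homomorphism $\mathcal T_X\to C_\Gamma$. Conversely, $L_{s_v}$ and the $s_w\in B$ satisfy (1) in $\mathcal T_X$, and so define a homomorphism $C_\Gamma\to\mathcal T_X$. These maps are mutually inverse on generators. Induction from the empty graph proves (a) for finite graphs.

If $\Gamma$ is infinite, $C_\Gamma$ is the inductive limit of the $C_F$ with $F$ finite. So it is nuclear and satisfies the UCT, and $\mathbb C\to C_\Gamma$ is an isomorphism on K-theory. By the UCT, this map is a KK-equivalence.

### Part (b)

The product $e=\prod_v(1-s_vs_v^*)$ is the projection onto $\mathbb C\delta_\varnothing$, and the $s_xes_y^*$ are matrix units for $\mathcal K$. Expanding the product gives

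$$e=\sum_{C\text{ a clique}}(-1)^{|C|}s_Cs_C^*,\qquad s_C=\prod_{v\in C}s_v.$$

The projections in this sum commute, and each has class $[1]$. Hence $[e]=\chi(\Gamma)[1]$.

### Part (c)

We adapt Cuntz's compression argument [Cu1]. Let $a\in C_\Gamma$ be nonzero if $\Gamma$ is infinite, and non-compact if $\Gamma$ is finite. We find $c\in C_\Gamma$ such that $c^*a^*ac$ is invertible. Then $c'ac=1$ for some $c'$. This is the standard criterion for a unital algebra other than $\mathbb C$ to be simple and purely infinite.

A *walk* is a word whose consecutive letters are distinct and non-adjacent in $\Gamma$. By co-irreducibility, there is a walk that starts at any given vertex and contains any given finite set of vertices. For a walk $h$,

$$s_w^*s_h=0\qquad\text{if $w$ occurs in $h$ and is not its first letter.}\tag{5}$$

Indeed, as $s_w^*$ moves to the right through $s_h$, it meets a letter not adjacent to $w$ before it meets $w$.

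**Infinite $\Gamma$.** Exhaust $V$ by increasing finite sets $F_n$. Choose walks $h_n$ that start outside $F_n$ and contain $F_n$, and put $T_n=s_{h_n}$. By (5), $T_n^*s_xs_y^*T_n=0$ for large $n$, unless $x=y=\varnothing$. By density,

$$T_n^*bT_n\to\langle b\delta_\varnothing,\delta_\varnothing\rangle1\qquad(b\in C_\Gamma)$$

in norm. Choose $x$ with $a\delta_x\neq0$, and take $b=s_x^*a^*as_x$. Then $c=s_xT_n$ works for large $n$.

**Finite $\Gamma$.** Fix a vertex $v$. Choose a walk $h$ that contains every vertex and whose first letter is distinct from and not adjacent to $v$. Put $T_n=s_v^ns_h$ for $n\ge0$.

By (5), $s_v^*s_h=0$, so the isometries $T_n$ have orthogonal ranges. For $n\geq1$,

$$s_v^*T_n=T_{n-1},\qquad s_w^*T_n=0\quad(w\ne v).$$

The second identity is immediate if $w$ is not adjacent to $v$. If $w$ is adjacent to $v$, commute $s_w^*$ past $s_v^n$ and use (5).

The orthonormal vectors $\delta_{v^n}$ satisfy the same two identities. Hence, for $b=s_xs_y^*$ and large $n$, we have $T_n^*bT_n=\langle b\delta_{v^n},\delta_{v^n}\rangle1$. By density,

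$$\big\|T_n^*bT_n-\langle b\delta_{v^n},\delta_{v^n}\rangle1\big\|\to0\qquad(b\in C_\Gamma).$$

Taking $b=s_x^*a^*as_x$, we see that some $c=s_xT_n$ works unless $a\delta_{xv^n}\to0$. So we are done unless $aR_v^n\to0$ strongly for every $v$. We show that this would make $a$ compact.

Given $\varepsilon>0$, choose a linear combination $a_0$ of elements $s_xs_y^*$ with $\|a-a_0\|<\varepsilon$. Let $m$ bound the lengths of the words $y$ that appear. Let $H_v$ be the closed span of the $\delta_z$ such that $v$ occurs at least $m$ times in $z$.

For $\eta\in H_v$, repeated use of (4) gives $a_0R_v^n\eta=R_v^na_0\eta$. Therefore

$$\|a_0\eta\|=\|a_0R_v^n\eta\|\le\|aR_v^n\eta\|+\varepsilon\|\eta\|.$$

Letting $n\to\infty$ gives $\|a|_{H_v}\|\le2\varepsilon$. All but finitely many basis vectors lie in some $H_v$. So $a$ is within $2\varepsilon|V|$ of a finite-rank operator. As $\varepsilon$ was arbitrary, $a$ is compact, contrary to assumption. ∎

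## References

[BK] R. Bentmann, M. Köhler, *Universal coefficient theorems for C\*-algebras over finite topological spaces*, arXiv:1101.5702.

[Bl1] B. Blackadar, *Infinite tensor products of C\*-algebras*, Pacific J. Math. 72 (1977), 313–334.

[Bl2] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge Univ. Press, 1998.

[Br] L. G. Brown, *Stable isomorphism of hereditary subalgebras of C\*-algebras*, Pacific J. Math. 71 (1977), 335–348.

[BD] L. G. Brown, M. Dadarlat, *Extensions of C\*-algebras and quasidiagonality*, J. London Math. Soc. 53 (1996), 582–600.

[CL1] J. Crisp, M. Laca, *On the Toeplitz algebras of right-angled and finite-type Artin groups*, J. Austral. Math. Soc. 72 (2002), 223–245.

[CL2] J. Crisp, M. Laca, *Boundary quotients and ideals of Toeplitz C\*-algebras of Artin groups*, J. Funct. Anal. 242 (2007), 127–156.

[Cu1] J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977), 173–185.

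[Cu2] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.

[CEL] J. Cuntz, S. Echterhoff, X. Li, *On the K-theory of crossed products by automorphic semigroup actions*, Q. J. Math. 64 (2013).

[ELR] S. Eilers, X. Li, E. Ruiz, *The isomorphism problem for semigroup C\*-algebras of right-angled Artin monoids*, Doc. Math. 21 (2016); arXiv:1409.6632. Numbering follows the arXiv version.

[ERR1] S. Eilers, G. Restorff, E. Ruiz, *Classification of extensions of classifiable C\*-algebras*, Adv. Math. 222 (2009), 2153–2172.

[ERR2] S. Eilers, G. Restorff, E. Ruiz, *Strong classification of extensions of classifiable C\*-algebras*, as cited in [ELR].

[GR] J. Gabe, E. Ruiz, *The unital Ext-groups and classification of C\*-algebras*, arXiv:1810.10947.

[Iv] N. Ivanov, *The K-theory of Toeplitz C\*-algebras of right-angled Artin groups*, Trans. Amer. Math. Soc. 362 (2010), 6003–6027.

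[Ka] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004), 366–401.

[Ki] E. Kirchberg, *Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren*, in C\*-Algebras (Münster, 1999), Springer, 2000, 92–141.

[KR] E. Kirchberg, M. Rørdam, *Infinite non-simple C\*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$*, Adv. Math. 167 (2002), 195–264.

[Li] X. Li, *Semigroup C\*-algebras*, arXiv:1707.05940.

[PR] C. Pasnicu, M. Rørdam, *Purely infinite C\*-algebras of real rank zero*, J. Reine Angew. Math. 613 (2007), 51–73.

[Ph] N. C. Phillips, *A classification theorem for nuclear purely infinite simple C\*-algebras*, Doc. Math. 5 (2000), 49–114.

[Pi] M. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997), 189–212.

[RR] G. Restorff, E. Ruiz, *On Rørdam's classification of certain C\*-algebras with one non-trivial ideal, II*, Math. Scand. 101 (2007), 280–292.

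[Rø] M. Rørdam, *Classification of Nuclear, Simple C\*-Algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.

[RS] J. Rosenberg, C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor*, Duke Math. J. 55 (1987), 431–474.

[TW] A. Toms, W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007), 3999–4029.

[Vo] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976), 97–113.
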